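# Giry algebras: classification, a counterexample, and an independence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebras of the Giry monad on Polish spaces. They are the bounded, locally convex Polish convex spaces in which compact sets have compact closed convex hulls. The last condition can be replaced by the law of large numbers, and in that form the result holds for all Tychonoff spaces. Unlike algebras of the Radon and Kantorovich monads, Giry algebras need not lie in locally convex vector spaces: we construct an infinite-dimensional Polish algebra on which every Borel affine function is constant. These results settle two problems posed by Banakh in 1995. We then represent every cancellative algebra on a standard Borel space inside the Hilbert cube, with integrals computed coordinatewise modulo a filter. Finally, the assertion that the structure map of every Polish algebra is a Pettis integral is equivalent to the existence of medial limits, and is therefore independent of ZFC.

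## 1. Introduction

An algebra of a probability monad $(P,\delta,E)$ is a space $X$ with a map $h:PX\to X$ such that
$$h(\delta_x)=x,\qquad h\circ E=h\circ Ph .$$
It is thus a space in which expectations can be taken. Morphisms of algebras are the maps commuting with $h$.

Giry [9] introduced two such monads, one on Polish spaces with continuous maps and one on measurable spaces. We call algebras of the first *Polish algebras*. An algebra of the second whose underlying space is standard Borel is a *Borel algebra*. Every Polish algebra is a Borel algebra. The first monad extends to Tychonoff spaces, with $PX$ the space of $\tau$-smooth Borel probability measures in the weak topology [1, 8]. We write $P$ for all these monads, and take all spaces to be nonempty.

### Previous results

Świrszcz [21] proved that the algebras on compact Hausdorff spaces are the compact convex subsets of locally convex spaces. Fritz and Perrone [7] proved that the algebras of the Kantorovich monad are the closed convex subsets of Banach spaces. They point out that no similarly simple characterization is known for the Giry monad, even on Polish spaces. The problem is also recorded as open in [16].

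Doberkat [5] described Polish algebras by partitions of $PX$, that is, by the fibres of $h$. Banakh [2, §3] showed that a bounded metrizable convex subset of a locally convex space is an algebra, for Radon measures, if its compact subsets have compact closed convex hulls in it. He asked whether all metrizable algebras arise in this way (Problem 3.21), and asked for a description of the algebras on Tychonoff spaces (Problem 3.22).

In the non-Hausdorff setting of valuations, Goubault-Larrecq and Jia [11] showed that a form of local convexity is necessary, and characterized the algebras of two smaller monads. Goubault-Larrecq [10] constructs continuous barycentre maps under local compactness and linear separation hypotheses.

For measurable spaces, the preprint [20] proposes a description in which all measurable affine maps are morphisms. This cannot hold as stated, by Choquet's classical example. The total mass of the atoms is a Borel affine function on $P[0,1]$ which equals $1$ at every Dirac measure and $0$ at Lebesgue measure.

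### New results

A *convex space* is a set with finite convex combinations obeying the usual laws, that is, an algebra of the finite distribution monad. A *topological convex space* is a convex space with a Hausdorff topology making $(t,x,y)\mapsto(1-t)x+ty$ continuous. No ambient topological vector space is assumed. We call it

* *locally convex* if every point has a base of convex, not necessarily open, neighbourhoods;
* *bounded* if for every point $x$ and neighbourhood $U$ of $x$ there are a neighbourhood $V$ of $x$ and $\varepsilon>0$ with $(1-t)V+tX\subseteq U$ for $0\le t\le\varepsilon$.

For convex subsets of topological vector spaces, this is boundedness in the usual sense. Every algebra is a convex space via $\sum\lambda_ix_i=h(\sum\lambda_i\delta_{x_i})$. Write $m_n:X^n\to X$ for the arithmetic mean.

**Theorem A.** *For a Tychonoff topological convex space $X$, the following are equivalent.*

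*(a) The convex structure comes from a $P$-algebra structure $h$.*

*(b) $X$ is locally convex and bounded, and satisfies the weak law of large numbers: for every $\mu\in PX$ there is $x\in X$ with $\mu^{\otimes n}(m_n^{-1}U)\to1$ for all open $U\ni x$.*

*If $X$ is Polish, they are also equivalent to:*

*(c) $X$ is locally convex and bounded, and the closed convex hull of every compact subset is compact.*

*The map $h$ is unique, and the morphisms of algebras are exactly the continuous affine maps.*

Theorem A answers the question of Fritz and Perrone for Polish spaces, and Banakh's Problem 3.22. A compact locally convex topological convex space embeds in a locally convex vector space (Lawson [14]). One might therefore expect a positive answer to Problem 3.21. This fails in a strong way.

**Theorem B.** *There is an infinite-dimensional Polish algebra $X_*$ on which every Borel affine real function is constant.*

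In particular, every Borel affine map from $X_*$ to a Hausdorff locally convex vector space, or to a Kantorovich algebra, is constant.

There is nevertheless a concrete representation, if coordinates are only required to be asymptotically affine. Let the *tame filters* be the smallest class of filters on $\mathbb N=\{1,2,\dots\}$ that contains the principal ultrafilters and is closed under countable intersections and unions of increasing sequences. Examples are $\{\mathbb N\}$, the Fréchet filter and its iterates. Put $Q=[-1,1]^{\mathbb N}$.

A convex space is *cancellative* if $\frac12x+\frac12z=\frac12y+\frac12z$ implies $x=y$. Polish algebras are always cancellative (Lemma 1).

**Theorem C.** *Let $\mathcal F$ be a tame filter and $Y\subseteq Q$ a Borel set. Suppose that for every $\mu\in PY$ there is exactly one $y\in Y$ with*
$$\lim_{n\to\mathcal F}\Big(y_n-\int u_n\,d\mu(u)\Big)=0 .$$
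*Then $h(\mu)=y$ makes $Y$ a cancellative Borel algebra. Every cancellative Borel algebra is isomorphic to one of this form. For a Polish algebra, the isomorphism can be chosen to be a homeomorphism.*

It remains to ask whether exact coordinates exist if they need not be Borel. Call a real function $f$ on a Borel algebra *barycentric* if it is bounded and universally measurable, and $f(h\mu)=\int f\,d\mu$ for all $\mu$. Such functions separate points exactly when the algebra can be identified, as a convex set, with a bounded subset of a Hausdorff locally convex space so that $h$ becomes the Pettis integral.

A *medial limit* is a positive linear functional on $\ell^\infty$ that extends the ordinary limit and is barycentric on $Q$, where $Q$ carries coordinatewise integration.

**Theorem D.** *The following are equivalent.*

*(i) A medial limit exists.*

*(ii) In every Borel algebra, two points $x,y$ are separated by a barycentric function if and only if $\frac12x+\frac12z\ne\frac12y+\frac12z$ for all $z$.*

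*(iii) Barycentric functions separate the points of every Polish algebra.*

*(iv) $X_*$ carries a nonconstant barycentric function.*

Medial limits exist under the continuum hypothesis (Mokobodzki [15], Christensen [4]). Larson [13] proved it consistent with ZFC that no universally measurable finitely additive probability on $\mathbb N$ vanishes on singletons, and then there are no medial limits. Hence **statements (ii)–(iv) are independent of ZFC**, if ZFC is consistent.

We do not classify non-cancellative Borel algebras, or algebras on measurable spaces that are not standard Borel.

## 2. Preliminaries

We use the following standard facts for a Tychonoff space $X$; see [1, 8, 18].

* $PX$ is Tychonoff. The sets $\{\mu:\mu(V)>1-\varepsilon\}$, with $V\ni x$ open, form a neighbourhood base at $\delta_x$.
* The finitely supported measures on a dense subset of $X$ are dense in $PX$.
* Finitely many $\tau$-smooth probability measures have a unique $\tau$-smooth product, and $\mu\mapsto\mu^{\otimes n}$ is continuous.

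In a topological convex space, the maps $m_n$ are continuous and closures of convex sets are convex. For fixed $x_1,\dots,x_n$, the map $\lambda\mapsto\sum\lambda_ix_i$ is continuous on the simplex. Indeed, its composite with the stick-breaking quotient map from $[0,1]^{n-1}$ is an iterated binary combination.

**Lemma 1.** *In a convex space, if $tx+(1-t)z=ty+(1-t)z$ for one $t\in(0,1)$, then this holds for all $t\in(0,1)$. Consequently, topological convex spaces are cancellative.*

*Proof.* Suppose it holds for $\lambda$, and let $t\in(0,1)$. Choose $k$ so large that $c=t/(k\lambda)$ satisfies $c(1-\lambda)\le1-t$. Put
$$w_j=t(1-j/k)\,x+t(j/k)\,y+(1-t)z\qquad(0\le j\le k).$$
We obtain $w_{j+1}$ from $w_j$ by replacing a portion $\lambda x+(1-\lambda)z$ of weight $c$ with $\lambda y+(1-\lambda)z$. Thus $w_0=w_k$. For the last assertion, let $t\to1$. ∎

## 3. Proof of Theorem A

Theorem B shows that we cannot rely on affine functions. We use convex functions instead.

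**Lemma 2.** *Let $X$ be Tychonoff, locally convex and bounded, and let $U$ be a neighbourhood of $x$. There are functions $0\le\varphi\le f\le1$ on $X$ and $\varepsilon>0$ such that:*

* *$f$ is continuous and vanishes near $x$;*
* *$\varphi$ is convex and lower semicontinuous, and $\varphi\ge\varepsilon$ outside $U$.*

*Proof.* Choose a closed neighbourhood $U'\subseteq U$ of $x$. Choose a convex neighbourhood $V$ of $x$ and $\varepsilon\in(0,1)$ with $(1-t)V+tX\subseteq U'$ for $t\le\varepsilon$. Let $f:X\to[0,1]$ be continuous, equal to $0$ near $x$ and to $1$ outside $V$. Put
$$\psi(y)=\inf\Big\{\sum\lambda_if(y_i):\ y=\sum\lambda_iy_i\Big\},$$
the infimum being over finite convex combinations. Then $\psi$ is convex and $0\le\psi\le f$.

If $\psi(y)<\varepsilon$, some representation of $y$ puts weight $t<\varepsilon$ outside $V$. Since $V$ is convex, $y\in(1-t)V+tX\subseteq U'$. So $\psi\ge\varepsilon$ on the open set $X\setminus U'$. Let $\varphi$ be the function whose epigraph is the closure of the epigraph of $\psi$. It has all the required properties. ∎

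### (a) implies (b) and (c)

Let $U$ be a neighbourhood of $x$. By continuity of $h$ at $\delta_x$, there are an open $V\ni x$ and $\varepsilon>0$ such that $\mu(V)>1-\varepsilon$ implies $h\mu\in U$. Hence $\operatorname{conv}V\subseteq U$, and $(1-t)V+tX\subseteq U$ for $t<\varepsilon$. So $X$ is locally convex and bounded.

A basic neighbourhood of $\mu$ is defined by finitely many bounded continuous functions. By Chebyshev's inequality, it contains the empirical measure $\frac1n\sum\delta_{x_i}$ with $\mu^{\otimes n}$-probability tending to $1$. Applying $h$ gives the weak law, with limit $h\mu$.

Finally, a compact set $K$ is contained in the compact convex set $h(PK)$.

### (b) implies (a)

Define $h\mu$ to be the limit in the weak law. It is unique since $X$ is Hausdorff. By the ordinary law of large numbers and continuity on simplices, $h(\sum\lambda_i\delta_{x_i})=\sum\lambda_ix_i$.

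To prove that $h$ is continuous at $\mu$, take a neighbourhood $U$ of $x=h\mu$, and take $f,\varphi,\varepsilon$ from Lemma 2. The functions
$$G_n(\nu)=\int f\circ m_n\,d\nu^{\otimes n}$$
are continuous on $PX$. A mean of $kn$ points is the mean of $k$ block means of size $n$. Since $\varphi$ is convex and $\varphi\le f$,
$$\int\varphi\circ m_{kn}\,d\nu^{\otimes kn}\le G_n(\nu).$$
Let $k\to\infty$. The weak law for $\nu$ and lower semicontinuity of $\varphi$ give
$$\varphi(h\nu)\le G_n(\nu)\qquad\text{for all }\nu\text{ and }n.$$
Since $f$ vanishes near $h\mu$, we have $G_n(\mu)\to0$. Fix $n$ with $G_n(\mu)<\varepsilon$. On the open neighbourhood $\{G_n<\varepsilon\}$ of $\mu$ we have $\varphi(h\nu)<\varepsilon$, and hence $h\nu\in U$. So $h$ is continuous.

The continuous maps $h\circ E$ and $h\circ Ph$ agree on finitely supported measures whose atoms are finitely supported measures. These are dense in $PPX$, so $h$ is an algebra structure. Density also shows that $h$ is unique and that continuous affine maps are morphisms. Morphisms are clearly affine.

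### (c) implies (b)

Let $X$ be Polish and satisfy (c). Let $\xi_1,\xi_2,\dots$ be the coordinates on $(X^{\mathbb N},\mu^{\otimes\mathbb N})$, and put $S_n=m_n(\xi_1,\dots,\xi_n)$. We prove the strong law: $S_n$ converges almost surely to a constant.

*Step 1: almost surely, $(S_n)$ has a cluster point.* The rescaling used here is adapted from [2, Proposition 3.5]. By tightness and (c), there are compact convex sets $K_0\subseteq K_1\subseteq\cdots$ with $\mu(X\setminus K_{k-1})\le\frac12 4^{-k}$ for $k\ge1$. The set
$$L=K_0\cup\bigcup_{k\ge1}\big((1-2^{-k})K_0+2^{-k}K_k\big)$$
is compact. Indeed, each piece is compact. Moreover, if $k_j\to\infty$ and $a_j\to a$ in $K_0$, boundedness gives $(1-2^{-k_j})a_j+2^{-k_j}b_j\to a$ for arbitrary $b_j\in X$.

Put $w=0$ on $K_0$ and $w=2^k$ on $K_k\setminus K_{k-1}$. Then $\int w\,d\mu\le\frac12$. So almost surely $\frac1n\sum_{i\le n}w(\xi_i)\le1$ for all large $n$. For such $n$, grouping the sample points gives a finite combination $S_n=\sum_{k\ge0}p_ky_k$ with $y_k\in K_k$ and $r:=\sum_{k\ge1}2^kp_k\le1$. Therefore
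$$S_n=(1-r)y_0+\sum_{k\ge1}2^kp_k\big((1-2^{-k})y_0+2^{-k}y_k\big)\in\operatorname{conv}L .$$
This set has compact closure by (c).

*Step 2: if $\varphi$ is bounded, Borel and convex, then $\varphi(S_n)$ converges almost surely to a constant $c_\varphi$.* Let $\mathcal E_n$ be the $\sigma$-algebra of events invariant under permutations of the first $n$ coordinates. Let $S^{(i)}$ be the mean of $\xi_1,\dots,\xi_{n+1}$ with $\xi_i$ omitted. The mean of the $S^{(i)}$ is $S_{n+1}$, so
$$\mathbb E[\varphi(S_n)\mid\mathcal E_{n+1}]=\frac1{n+1}\sum_{i=1}^{n+1}\varphi(S^{(i)})\ge\varphi(S_{n+1}).$$
Thus $\varphi(S_n)$ is a bounded reversed submartingale, and converges almost surely. The limit is constant by the Hewitt–Savage zero–one law.

*Step 3.* Fix a countable base of $X$. By Lemma 2 and the Lindelöf property, there is a countable family $\Phi$ of bounded Borel convex functions with the following property. Whenever $x$ lies in a basic open set $U$, some $\varphi\in\Phi$ vanishes near $x$ and is bounded below by a positive constant outside $U$.

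Let $\Omega_0$ be an event of probability one on which Step 1 holds and $\varphi(S_n)\to c_\varphi$ for all $\varphi\in\Phi$. Choose one outcome in $\Omega_0$, and a cluster point $x$ of $(S_n)$ for that outcome. Given a basic $U\ni x$, take $\varphi$ as above. The chosen outcome shows that $c_\varphi=0$. Hence for every outcome in $\Omega_0$, $S_n\in U$ eventually. So $S_n\to x$ on $\Omega_0$. ∎

**Remark.** None of the three conditions in (c) can be omitted. The real line fails only boundedness. The Lebesgue-singular measures form a convex $G_\delta$ subset of $P[0,1]$ that fails only the condition on convex hulls. Roberts's compact convex set without extreme points [19] fails only local convexity.

## 4. Proof of Theorem B

A Borel linear functional on $\ell^\infty$ is determined by its values on finitely supported sequences. We take countably many copies of $\ell^\infty$. In the $n$-th copy we force the vectors $(1,\dots,1,0,0,\dots)$ to have size $1/n$. A Borel functional must then be $O(1/n)$ on the vector $(1,1,\dots)$ of that copy. We glue these vectors to fixed directions, using each direction infinitely often. The main point is to do this so that the quotient remains a Polish algebra.

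### The construction

Consider vectors $z=(p,q,x,y)$, where $p=(p_n)$ is indexed by $\mathbb N$, and $q,x,y$ are indexed by $\mathbb N^2$. Let $I$ be the countable set of all these coordinates, and let $e_i\in\mathbb R^I$ be the unit vectors. Define
$$Z=\Big\{(p,q,x,y):\ |x_{nk}|\le p_n,\quad |y_{nk}|\le q_{nk},\quad \sum_np_n+\sum_{n,k}q_{nk}\le1\Big\}.$$
This is a closed bounded convex subset of the separable Fréchet space
$$W=\ell^1(\mathbb N)\times\ell^1(\mathbb N^2)\times\mathbb R^{\mathbb N^2}\times\mathbb R^{\mathbb N^2},$$
and we give it the induced Polish topology. It contains $0$. Its linear span contains every $e_i$ and the following vectors, whose unspecified coordinates are zero:

* $u_n$, with $x_{nl}=1$ for all $l$;
* $u_{nk}$, with $x_{nl}=1$ for $l\le k$;
* $v_{nk}$, with $y_{nk}=1$.

Fix $\gamma=(\gamma^p,\gamma^q,\gamma^x,\gamma^y)\in\ell^1(I)$ with all coordinates positive. Fix a map $n\mapsto i(n)$ from $\mathbb N$ to $I$ taking every value infinitely often. For $a\in\ell^1(\mathbb N)$ and $b\in\ell^1(\mathbb N^2)$, define, coordinatewise,
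$$T(a,b)=\sum_na_n\big(u_n-\gamma_{i(n)}e_{i(n)}\big)+\sum_{n,k}b_{nk}\big(v_{nk}-n\,u_{nk}\big).$$
Explicitly, with $s_i=\gamma_i\sum_{n:\,i(n)=i}a_n$,
$$T(a,b)=\Big(0,\ 0,\ \big(a_n-n\sum_{l\ge k}b_{nl}\big)_{n,k},\ b\Big)-s. \tag{1}$$
The linear map $T:\ell^1\times\ell^1\to\mathbb R^I$ is continuous for the product topology on $\mathbb R^I$. Let $H$ be its range. Let $X_*$ be the image of $Z$ in $\mathbb R^I/H$, with the quotient topology from the affine surjection $\pi:Z\to X_*$.

Suppose $z,z'\in Z$ and $z-z'=T(a,b)$. Since $|s_i|\le\gamma_i\|a\|_1$ and $\gamma$ is summable, (1) gives
$$a_n=\lim_{k\to\infty}(x_{nk}-x'_{nk}). \tag{2}$$
Hence $|a_n|\le p_n+p_n'$, so $\|a\|_1\le2$ and $|s_i|\le2\gamma_i$. Using (1) again, we get the coordinatewise bounds
$$p'\le p+2\gamma^p,\qquad q'\le q+2\gamma^q,\qquad |a|\le p+p',\qquad |b|\le q+q'+2\gamma^y. \tag{3}$$

If $x=x'=0$ and $y=y'=0$, then $a=0$ by (2), and then $b=0$ by (1). So $\pi$ is injective on $\{(p,q,0,0)\in Z\}$, and **$X_*$ is infinite-dimensional**.

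### $X_*$ is a Polish algebra

**Lemma 3.** *The map $\pi$ is perfect, that is, closed with compact fibres.*

*Proof.* Let $z^m\to z$ in $Z$, and let $z'^m\in Z$ satisfy $z^m-z'^m=T(a^m,b^m)$. A subset of $\ell^1$ is relatively compact exactly when it is bounded and has uniformly small tails. The bounds (3) therefore show successively that $(p'^m)$, $(q'^m)$, $(a^m)$ and $(b^m)$ are relatively compact in $\ell^1$. The remaining coordinates of $z'^m$ lie in $[-1,1]$.

Along a subsequence, then, $z'^m\to z'\in Z$ and $(a^m,b^m)\to(a,b)$. Continuity of $T$ gives $z-z'=T(a,b)$, so $\pi z'=\pi z$.

Taking $z^m$ constant shows that fibres are compact. Taking all $z'^m$ in a closed set $C$ shows that $\pi^{-1}\pi(C)$ is closed. ∎

A perfect image of a Polish space is Polish. Products of perfect maps are perfect, and preimages of compact sets under perfect maps are compact. For these facts see [6, §§3.7, 3.9, 4.3, 4.4]. Thus $X_*$ is Polish. Since $\mathrm{id}_{[0,1]}\times\pi\times\pi$ is a quotient map, $X_*$ is a topological convex space. We verify condition (c) of Theorem A.

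Let $U$ be an open neighbourhood of $\xi\in X_*$. The fibre $K=\pi^{-1}(\xi)$ is compact and convex. So there is an open convex neighbourhood $O$ of $0$ in $W$ with $(K+O+O)\cap Z\subseteq\pi^{-1}U$. The set
$$V=\pi\big((K+O)\cap Z\big)\subseteq U$$
is convex, and it is a neighbourhood of $\xi$ because $\pi$ is closed. For all small $t\ge0$ we have $t(Z-Z)\subseteq O$, and hence $(1-t)V+tX_*\subseteq U$. So $X_*$ is locally convex and bounded.

If $C\subseteq X_*$ is compact, so is $\pi^{-1}C$. Its closed convex hull in the Fréchet space $W$ is a compact subset of $Z$. The image of this hull is a compact convex set containing $C$. By Theorem A, $X_*$ is a Polish algebra.

### Affine functions on $X_*$

Let $f:X_*\to\mathbb R$ be affine. The function $f\circ\pi-f(\pi 0)$ extends to a linear functional $g$ on
$$\operatorname{span}Z=\{t(z-z'):t>0,\ z,z'\in Z\}.$$
This description of the span shows that $g$ vanishes on $H\cap\operatorname{span}Z$. In particular,
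$$g(u_n)=\gamma_{i(n)}\,g(e_{i(n)}),\qquad g(v_{nk})=n\,g(u_{nk}). \tag{4}$$

**Lemma 4.** *Suppose that $g(z)=\sum_iz_i\,g(e_i)$, with absolute convergence, for every $z\in Z$. Then $f$ is constant.*

*Proof.* The formula extends to $\operatorname{span}Z$. This space contains $(0,0,0,y)$ for every $y\in\ell^1(\mathbb N^2)$, so $C=\sup_{n,k}|g(v_{nk})|$ is finite. The formula also gives $g(u_n)=\lim_kg(u_{nk})$. By (4),
$$\gamma_{i(n)}\,|g(e_{i(n)})|\le C/n .$$
Each $i$ equals $i(n)$ for infinitely many $n$. So $g(e_i)=0$ for all $i$, and $g=0$. ∎

The next lemma is due to Christensen [4]. We include its short proof.

**Lemma 5.** *If $m:2^{\mathbb N}\to\mathbb R$ is finitely additive and Borel, then $m(\mathbb N)=\sum_im(\{i\})$, with absolute convergence.*

*Proof.* It suffices to find, for each $\varepsilon>0$, a tail $N_k=\{k+1,k+2,\dots\}$ with $|m(A)|\le2\varepsilon$ for all $A\subseteq N_k$.

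The preimage of some interval of length $\varepsilon$ is nonmeagre, and hence comeagre in a cylinder. By additivity, there are $k$ and a comeagre set $G\subseteq2^{N_k}$ on which $m$ varies by at most $\varepsilon$. By the standard description of comeagre sets [3, Theorem 2.2.4], there are a partition of $N_k$ into finite sets $J_j$, and subsets $s_j\subseteq J_j$, such that $B\in G$ whenever $B\cap J_j=s_j$ for infinitely many $j$.

Suppose $A$ lies in the union of the even-numbered blocks, and put $B=\bigcup_{j\text{ odd}}s_j$. Both $B$ and $B\cup A$ lie in $G$, so $|m(A)|\le\varepsilon$. The same holds for the odd-numbered blocks. Split a general $A\subseteq N_k$ into these two parts. ∎

For $z=(p,q,x,y)\in Z$ and $w\in[0,1]^I$, the coordinatewise product satisfies
$$wz=(wp,wq,0,0)+(p,q,wx,wy)-(p,q,0,0). \tag{5}$$
Each of the three terms is a continuous affine function of $w$ with values in $Z$. If $f$ is Borel, then $A\mapsto g(1_Az)$ is therefore a Borel finitely additive function on $2^I$. Lemma 5 gives the hypothesis of Lemma 4, so $f$ is constant. This proves Theorem B. ∎

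## 5. Proof of Theorem C

### Tame seminorms

For a filter $\mathcal F$ and $u\in\ell^\infty$, put $\rho_{\mathcal F}(u)=\limsup_{n\to\mathcal F}|u_n|$. Call this seminorm *tame* if $\mathcal F$ is tame. Principal ultrafilters give the seminorms $|u_n|$. Intersections of filters give suprema, and increasing unions give decreasing infima. So tame seminorms are closed under countable suprema and under $\limsup$ of sequences.

Every tame seminorm $\rho$ is Borel on bounded cubes with the product topology, and satisfies
$$\rho\Big(\int u(t)\,d\lambda(t)\Big)\le\int\rho(u(t))\,d\lambda(t). \tag{6}$$
Here $\lambda$ is a probability measure, $u(t)$ is uniformly bounded and coordinatewise measurable, and its integral is taken coordinatewise. Indeed, both properties hold for $|u_n|$ and pass to countable suprema. They pass to decreasing infima by dominated convergence.

### The models are algebras

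Let $Y,\mathcal F,h$ be as in Theorem C. Put $\rho=\rho_{\mathcal F}$, and write $\bar\mu\in Q$ for the coordinatewise mean of $\mu\in PY$. The graph $\{(\mu,y):\rho(y-\bar\mu)=0\}$ of $h$ is Borel, so $h$ is Borel [12, 14.12]. Clearly $h\delta_y=y$.

For $\Lambda\in PPY$, the means of $E\Lambda$ and $Ph(\Lambda)$ differ by $\int(\bar\mu-h\mu)\,d\Lambda(\mu)$. This vector is $\rho$-null by (6). Uniqueness gives $h(E\Lambda)=h(Ph(\Lambda))$.

If $h(\frac12\delta_x+\frac12\delta_z)=h(\frac12\delta_y+\frac12\delta_z)$, then $\rho(x-y)=0$. Uniqueness for $\delta_x$ gives $x=y$. So $Y$ is a cancellative Borel algebra.

### The space of relations

Now let $(X,h)$ be any Borel algebra. Realize $X$ as a Borel subset of a compact metrizable space $K$, using a topological embedding if $X$ is a Polish algebra. Let $M=C(K)^*$, with the total variation norm. Topological terms refer to the weak* topology unless the norm is mentioned. The ball $M_2$ of radius $2$ is compact and metrizable.

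We identify $PX$ with the Borel set $\{\mu\in PK:\mu(X)=1\}$, and put
$$R=\{(\mu,\nu)\in PX\times PX:h\mu=h\nu\},\qquad N=\{t(\mu-\nu):t\ge0,\ (\mu,\nu)\in R\}.$$
The relation $R$ is Borel and symmetric. It also contains the barycentre of every probability measure $\Lambda$ on $R$. Indeed, the marginals of $\Lambda$ satisfy $Ph(\Lambda_1)=Ph(\Lambda_2)$, so $h(E\Lambda_1)=h(E\Lambda_2)$. In particular, $R$ is closed under countable convex combinations, and $N$ is a linear subspace of $M$.

**Lemma 6.** *The subspace $N$ is norm closed. If $\delta_x-\delta_y\in N$, then $\frac12x+\frac12z=\frac12y+\frac12z$ for some $z\in X$.*

*Proof.* Let $0\ne\sigma=t(\mu-\nu)$ with $(\mu,\nu)\in R$. Let $\alpha,\beta\in PX$ be the normalized positive and negative parts of $\sigma$. There are $\lambda\in(0,1]$ and $\kappa\in PX$ with
$$\mu=\lambda\alpha+(1-\lambda)\kappa,\qquad\nu=\lambda\beta+(1-\lambda)\kappa .$$
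Since $h$ is affine, Lemma 1 shows that
$$\big(\tfrac12\alpha+\tfrac12\kappa,\ \tfrac12\beta+\tfrac12\kappa\big)\in R .$$
(For $\lambda=1$ this is immediate.) Taking $\sigma=\delta_x-\delta_y$ and $z=h\kappa$ proves the second assertion.

It also follows that every $\sigma\in N$ has the form $\|\sigma\|(\mu'-\nu')$ with $(\mu',\nu')\in R$. Since $R$ is closed under countable convex combinations, every absolutely norm convergent series in $N$ has its sum in $N$. So $N$ is norm complete. ∎

Fix a dense sequence $(f_n)$ in the unit ball of $C(K)$. For $\sigma\in M$, put $\hat\sigma=(\sigma(f_n))_n\in\ell^\infty$.

The next proof follows the pattern of Lusin's separation theorem, in the form used for convex sets by Preiss [17]. Compare also Mokobodzki's results on separating measure-convex sets, reported in [22].

**Lemma 7.** *Let $\eta>0$, and let $B\subseteq M_2$ be a nonempty analytic set whose elements all have norm distance greater than $\eta$ from $N$. There is a tame seminorm $\rho$ with $\rho(\hat\tau)=0$ for $\tau\in N$ and $\rho(\hat\sigma)\ge\eta$ for $\sigma\in B$.*

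*Proof.* Let $A=\{\mu-\nu:(\mu,\nu)\in R\}$, and fix $\varepsilon>0$. Call a pair $(A',B')$ of subsets of $M_2$ *good* if some tame $\rho$ satisfies $\rho(\hat\tau)\le\varepsilon$ on $A'$ and $\rho(\hat\sigma)\ge\eta$ on $B'$. It suffices to show that $(A,B)$ is good, since we can then take the $\limsup$ of the seminorms obtained for $\varepsilon=1/k$.

Suppose $A'$ is the union of an increasing sequence $(A_k)$, that $B'=\bigcup_lB_l$, and that each $(A_k,B_l)$ is good, with seminorm $\rho_{kl}$. Then $(A',B')$ is good, with seminorm $\sup_l\limsup_k\rho_{kl}$.

Choose continuous surjections $r:\mathbb N^{\mathbb N}\to R$ and $b:\mathbb N^{\mathbb N}\to B$. Let $a:\mathbb N^{\mathbb N}\to A$ be $r$ followed by subtraction. Suppose $(A,B)$ is not good. By the preceding paragraph, we can choose $\alpha,\beta\in\mathbb N^{\mathbb N}$ recursively so that none of the pairs
$$A^{(n)}=a\{\xi:\xi_i\le\alpha_i\text{ for }i\le n\},\qquad B^{(n)}=b\{\xi:\xi_i=\beta_i\text{ for }i\le n\}$$
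is good.

The set $D=\{\xi:\xi_i\le\alpha_i\text{ for all }i\}$ is compact. Let $R_0$ be the union of $r(D)$ and its image under $(\mu,\nu)\mapsto(\nu,\mu)$. The barycentres of probability measures on the compact set $R_0$ form a compact convex subset of $R$. Subtraction maps it onto a compact, convex, symmetric set $C$ with $a(D)\subseteq C\subseteq N\cap M_2$.

Put $\sigma=b(\beta)$. It lies outside the compact convex symmetric set
$$\{\tau:\|\tau\|\le\eta\}+(2/\varepsilon)C .$$
By the Hahn–Banach theorem, there is $f\in C(K)$ of norm one with
$$2\ge\sigma(f)>\eta+(2/\varepsilon)\sup_{\tau\in C}|\tau(f)| .$$
Approximating $f$, we find $j$ such that $\sigma(f_j)>\eta$, and $|\tau(f_j)|<\varepsilon$ for all $\tau\in a(D)$.

Both inequalities are open conditions. Every open set containing $D$ contains $\{\xi:\xi_i\le\alpha_i\text{ for }i\le n\}$ for large $n$; otherwise a diagonal subsequence of points outside the open set would converge to a point of $D$. So the seminorm $u\mapsto|u_j|$ shows that $(A^{(n)},B^{(n)})$ is good for large $n$. This is a contradiction. ∎

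### The representation

Define $e:X\to Q$ by $e(x)=(f_n(x))_n$. It is the restriction of a topological embedding of $K$, so $Y=e(X)$ is Borel. Since $\delta_{h\mu}-\mu\in N$, every tame $\rho$ that vanishes on $\{\hat\tau:\tau\in N\}$ satisfies
$$\rho\Big(e(h\mu)-\int e\,d\mu\Big)=0\qquad(\mu\in PX). \tag{7}$$

Assume that $X$ is cancellative and has more than one point; the one-point case is trivial. The subsets
$$B_0=\{\delta_x-\delta_y:x,y\in X,\ x\ne y\},\qquad N_k=\{\sigma\in M_2:\operatorname{dist}(\sigma,N)<1/k\}$$
of $M_2$ are analytic. For $N_k$, this is because it is the projection of the Borel set of tuples $(\sigma,t,\mu,\nu)$ with $(\mu,\nu)\in R$ and $\|\sigma-t(\mu-\nu)\|<1/k$.

By Lemma 6, $B_0\cap\bigcap_kN_k=\emptyset$. Novikov's separation theorem [12, 28.5] says that countably many analytic sets with empty intersection have Borel supersets with empty intersection. So there are Borel sets $C_k\supseteq N_k$ such that the analytic sets $B_k=B_0\setminus C_k$, for $k\ge1$, cover $B_0$.

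Apply Lemma 7 to each nonempty $B_k$, with $\eta=1/(2k)$. Let $\rho=\rho_{\mathcal F}$ be the supremum of the resulting seminorms. Then (7) holds, and $\rho(e(x)-e(y))>0$ whenever $x\ne y$. Hence $e(h\mu)$ is the only point of $Y$ at $\rho$-distance zero from $\int e\,d\mu$. So $e$ is the required isomorphism. ∎

## 6. Proof of Theorem D

Call a linear functional on $\ell^\infty$ *barycentric* if its restriction to $Q$ is. By affine rescaling, it is equivalent to require this on $[0,1]^{\mathbb N}$.

**Lemma 8.** *Assume that a medial limit exists. If $\rho$ is tame, $u\in\ell^\infty$ and $c<\rho(u)$, then there is a barycentric linear functional $L$ with $|L|\le\rho$ and $L(u)>c$.*

*Proof.* We use induction on the construction of $\rho$. For $\rho(v)=|v_n|$, take $L(v)=\pm v_n$. For $\rho=\sup_k\rho_k$, apply the hypothesis to some $\rho_k$ with $\rho_k(u)>c$.

Suppose $\rho_k\downarrow\rho$. Choose $c<c'<\rho(u)$, and barycentric $L_k$ with $|L_k|\le\rho_k$ and $L_k(u)>c'$. Let $\mathsf m$ be a medial limit, and put
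$$L(v)=\mathsf m\big((L_kv)_k\big).$$
Then $L(u)\ge c'$ and $|L(v)|\le\limsup_k\rho_k(v)=\rho(v)$. The map $v\mapsto(L_kv)_k$ sends $Q$ to $Q$. So $L$ is universally measurable on $Q$, being a composite of universally measurable maps. For $\mu\in PQ$ with mean $\bar\mu$,
$$\int L\,d\mu=\mathsf m\Big(\big(\textstyle\int L_k\,d\mu\big)_k\Big)=\mathsf m\big((L_k\bar\mu)_k\big)=L(\bar\mu).\qquad∎$$

**(i) implies (ii).** Barycentric functions are affine, so the condition in (ii) is necessary. Suppose it holds for $x,y$. By Lemma 6, $\delta_x-\delta_y$ has positive norm distance from $N$. Lemma 7, applied to this single point, gives a tame $\rho$ satisfying (7) and $\rho(e(x)-e(y))>0$.

By Lemma 8, there is a barycentric $L$ with $|L|\le\rho$ and $L(e(x))\ne L(e(y))$. By (7),
$$L(e(h\mu))=L\Big(\int e\,d\mu\Big)=\int L\circ e\,d\mu .$$
So $L\circ e$ is a barycentric function separating $x$ and $y$.

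**(ii) implies (iii)** by Lemma 1, and **(iii) implies (iv)** because $X_*$ has more than one point.

**(iv) implies (i).** Let $f$ be a nonconstant barycentric function on $X_*$, and let $g$ be the associated linear functional from Section 4. For $z\in Z$, formula (5) shows that
$$L_z(w)=g(wz)$$
defines a linear functional on $\ell^\infty(I)$. The three terms of (5), followed by $\pi$, are continuous affine maps $[0,1]^I\to X_*$. By Theorem A they are morphisms of algebras. Hence $L_z$ is barycentric. In particular it is bounded, so $\sum_i|L_z(e_i)|<\infty$.

Since $f$ is not constant, Lemma 4 provides $z\in Z$ with $L_z(\mathbf 1)\ne\sum_iL_z(e_i)$. Then
$$L(w)=L_z(w)-\sum_iw_iL_z(e_i)$$
is a nonzero barycentric functional that vanishes on every $e_i$.

It remains to make it positive. Let $L^\sharp$ be the modulus of $L$ in the Banach lattice $\ell^\infty(I)^*$, so that
$$L^\sharp(w)=\sup\{L(v):|v|\le w\}\qquad(w\ge0).$$
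Then $L^\sharp(\mathbf 1)=\|L\|$ and $L^\sharp(e_i)=0$. Choose $s_k\in[-1,1]^I$ with $L(s_k)\to\|L\|$. The functionals $L_k(w)=L(s_kw)$ are barycentric. Each $L^\sharp-L_k$ is positive, so its norm is its value at $\mathbf 1$, namely $\|L\|-L(s_k)$. This tends to $0$.

Uniform limits of barycentric functions are barycentric, so $L^\sharp$ is barycentric. The functional $L^\sharp/\|L\|$ is positive, takes the value $1$ at $\mathbf 1$, and vanishes on $c_0(I)$. After identifying $I$ with $\mathbb N$, it is a medial limit. ∎
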